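\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{A Short Proof of Convergence to Equilibrium\\
for Nematic Liquid Crystal Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of H.~Wu's theorem that global classical solutions
of the penalized Ericksen--Leslie system converge in $H^1\times H^2$ to
one steady state, at the rate determined by the \L ojasiewicz--Simon
exponent. A convex minimization reduces the gradient inequality to its
finite dimensional version and makes it valid near a whole energy level.
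A single Lyapunov functional then yields the uniform bounds, the limit and
the rate, directly in $H^1\times H^2$. The argument is the same in two and
three dimensions, and it gives a faster rate for the velocity.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^n$, $n=2,3$, be a bounded domain whose
boundary $\Gamma$ is smooth. Our subject is the liquid crystal model of
Lin and Liu \cite{Lin,LL},
\begin{align}
v_t+v\cdot\nabla v-\nu\Delta v+\nabla P
   &=-\lambda\nabla\cdot(\nabla d\odot\nabla d),\label{1}\\
\nabla\cdot v&=0,\label{2}\\
d_t+v\cdot\nabla d&=\gamma(\Delta d-f(d)),\label{3}
\end{align}
posed in $\Omega\times(0,\infty)$. The unknowns are the velocity $v$, the
pressure $P$ and the director $d\in\mathbb{R}^n$. The coefficients
$\nu,\lambda,\gamma$ are positive, and
$(\nabla d\odot\nabla d)_{ij}=\partial_id\cdot\partial_jd$. The constraint
$|d|=1$ of the Ericksen--Leslie theory is replaced by the
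Ginzburg--Landau penalty
\[
F(d)=\frac{\kappa}{4}(|d|^2-1)^2,\qquad
f(d)=\nabla F(d)=\kappa(|d|^2-1)d,\qquad \kappa=\eta^{-2}>0.
\]
We prescribe
\begin{align}
v=v_0,\quad d=d_0&\qquad\text{in }\Omega\text{ at }t=0,\label{4}\\
v=0,\quad d=d_0&\qquad\text{on }\Gamma\times(0,\infty).\label{5}
\end{align}
The elastic energy and its gradient are
\[
E(d)=\frac12\|\nabla d\|^2+\int_\Omega F(d)\,dx,\qquad
h(d)=-\Delta d+f(d).
\]

Lin and Liu constructed global classical solutions and asked whether such
a solution has only one limit as $t\to\infty$. Wu \cite{Wu} showed that it
does. To state his result, call $\theta\in(0,\frac12)$ a
\emph{\L ojasiewicz--Simon exponent} at a critical point
$\psi\in d_0+H^1_0$ of $E$ if, for some $\beta>0$,
\begin{equation}\label{local}
|E(d)-E(\psi)|^{1-\theta}\le\|h(d)\|_{H^{-1}}
\quad\text{for all }d\in d_0+H^1_0,\ \|d-\psi\|_{H^1}<\beta .
\end{equation}

\begin{theorem}\label{T2}
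Let $n=2$, $v_0\in H^1_0(\Omega)$, $\nabla\cdot v_0=0$ and
$d_0\in H^2(\Omega)$. Let $(v,d)$ be the global classical solution of
\eqref{1}--\eqref{5}. Then there is $d_\infty\in H^2(\Omega)$ with
\begin{equation}\label{stat}
-\Delta d_\infty+f(d_\infty)=0\ \text{ in }\Omega,\qquad
d_\infty=d_0\ \text{ on }\Gamma,
\end{equation}
such that $(v(t),d(t))\to(0,d_\infty)$ in $H^1\times H^2$.
\L ojasiewicz--Simon exponents at $d_\infty$ exist, and for every such
exponent $\theta$,
\begin{equation}\label{rate}
\|v(t)\|_{H^1}+\|d(t)-d_\infty\|_{H^2}
\le C(1+t)^{-\frac{\theta}{1-2\theta}},\qquad t\ge0.
\end{equation}
Here $C$ depends on $v_0,d_0,\Omega,d_\infty,\theta$ and the coefficients.
\end{theorem}

\begin{theorem}\label{T3}
Let $n=3$ and let $v_0,d_0$ be as above. The conclusions of
Theorem~\ref{T2} hold for every global solution with the regularity
\eqref{class} below. In particular, there is a unique global classical
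solution, and it satisfies these conclusions, in each of the following
cases.
\begin{itemize}
\item[(a)] The viscosity is large: $\nu\ge\nu_0(\lambda,\gamma,v_0,d_0)$.
\item[(b)] $\|v_0\|_{H^1}+\|d_0-d^*\|_{H^2}<\sigma$, where $d^*\in H^2$
minimizes $E$ on $d_0+H_0^1$ and $\sigma>0$ is small enough in terms of
$d^*$, $\Omega$ and the coefficients.
\end{itemize}
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1--1.3 of \cite{Wu}. The proof also
gives
\begin{equation}\label{fast}
\|v(t)\|_{H^1}+\|h(d(t))\|\le C(1+t)^{-\frac{1}{2(1-2\theta)}},
\end{equation}
which improves \eqref{rate} for the velocity.
\end{remark}

The underlying method is due to \L ojasiewicz \cite{Lo} and Simon
\cite{Si}; see \cite{HJ} for an account. In \cite{Wu}, a higher order
inequality from \cite{LL} and a Gronwall type lemma produce a point of the
$\omega$-limit set. The inequality \eqref{local}, for whose proof the
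reader is referred to related literature, is applied at that point.
Jendoubi's contradiction argument \cite{Je} then traps the orbit nearby.
Petzeltov\'a, Rocca and Schimperna \cite{PRS} treat weak solutions with a
Neumann condition for $d$, again by a quoted local inequality and a
trapping argument; see also \cite{CG} for a $Q$-tensor model. One can
replace trapping by covering the $\omega$-limit set with neighborhoods on
which \eqref{local} holds (cf.\ Hu and Wu \cite{HW}). Time dependent data
are treated by Grasselli and Wu \cite{GW}.

For the rate, this method first gives a bound on $d-d_\infty$ in $L^2$.
To reach \eqref{rate}, Wu subtracts the stationary system and carries out
two further rounds of energy estimates, one in $L^2\times H^1$ and one in
$H^1\times H^2$.

We simplify this scheme in two places. First, we prove a gradient
inequality whose only hypothesis is that the \emph{number} $E(d)$ is close
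to a given value (Lemma~\ref{LS}). The proof minimizes a convex function
and requires no Fredholm theory. Since $E(d(t))$ converges, the inequality
applies at all large times, so no $\omega$-limit set, compactness of the
orbit or trapping argument is needed. Second, we apply it to
\[
\cL=K\cE+\frac{A}{1+A},
\]
where $\cE$ is the total energy and $A=-\cE'$ is the dissipation. For
large $K$ this is a Lyapunov functional (Lemma~\ref{Lyap}), and it
controls $A$ pointwise in time. It takes the place of the Gronwall type
lemma, both further rounds of estimates, and the separate bounds in three
dimensions. The only result on \eqref{1}--\eqref{5} that we quote is the
existence and uniqueness theorem of \cite{LL}, which \cite{Wu} also takes
as given.

Both devices build on earlier ideas. A finite rank term is added to the
gradient in the local proofs of \cite{Si,Je}. Global reduction by
convexity in the high modes is familiar from Amann \cite{Am}. Our reduced
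function is a partial Moreau envelope \cite{Mo}, and \L ojasiewicz
exponents of envelopes in finite dimensions are studied in \cite{LP,YLP}.
Making the inequality uniform on a compact set is standard (cf.\
\cite{BST}). Dividing a higher order inequality by $(1+A)^2$ is a device
of Foias, Guillop\'e and Temam \cite{FGT}, and perturbed energies are used
with the \L ojasiewicz--Simon inequality for damped wave equations
\cite{HJ}. What is offered here is the proof obtained by combining these
ideas.

Section 2 lists the quoted results and proves the energy law and the
gradient inequality. Theorem~\ref{T2} is proved in Section 3 and
Theorem~\ref{T3} in Section 4. Section 5 contains two remarks.

\section{Preliminaries}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$L^2$. The space $H^1_0$ carries the norm $\|\nabla\cdot\|$, and $H^{-1}$
carries the dual norm. Let $H$ and $V$ be the closures of the solenoidal
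test fields in $L^2$ and $H^1_0$, and let $S:H^2\cap V\to H$ be the Stokes
operator. Let $\phi_k$ be an orthonormal basis of
$L^2(\Omega;\mathbb{R}^n)$ of Dirichlet eigenfunctions of $-\Delta$, with
eigenvalues $\mu_1\le\mu_2\le\cdots$. The letters $c,C$ denote positive
constants independent of time.

We use the elliptic estimates $\|u\|_{H^2}\le C\|\Delta u\|$ on
$H^2\cap H^1_0$ and $\|u\|_{H^2}\le C\|Su\|$ on $H^2\cap V$. We also use
the Sobolev and Agmon inequalities in forms valid for both $n=2$ and $n=3$:
\begin{equation}\label{sob}
\|u\|_{L^6}\le C\|u\|_{H^1},\quad
\|u\|_{L^3}^2\le C\|u\|\|u\|_{H^1},\quad
\|u\|_{L^\infty}^2\le C\|u\|_{H^1}\|u\|_{H^2}.
\end{equation}
In particular, $E$ is a continuous polynomial of degree four on the affine
space $X=d_0+H_0^1$, with derivative $h:X\to H^{-1}$. Note that
\begin{equation}\label{semi}
f'(d)=\kappa\big((|d|^2-1)I+2d\otimes d\big)\ge-\kappa I .
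\end{equation}

\begin{proposition}[{\cite[Theorems B and C]{LL}}]\label{exist}
Let $v_0\in V$ and $d_0\in H^2$. If $n=2$, or if $n=3$ and (a) or (b) of
Theorem~\ref{T3} holds, then \eqref{1}--\eqref{5} has a unique global
classical solution. For every $T<\infty$ it satisfies
\begin{equation}\label{class}
v\in L^\infty(0,T;V)\cap L^2(0,T;H^2),\qquad d\in L^\infty(0,T;H^2).
\end{equation}
\end{proposition}

We use no regularity beyond \eqref{class}, and we assume no bound uniform
in $T$. Along a solution we write $h=h(d(t))$ and $w=v\cdot\nabla d$. Let
$(\nabla d)^Th$ be the vector with components $\partial_id\cdot h$. Since
\[
\nabla\cdot(\nabla d\odot\nabla d)
=\nabla\big(\tfrac12|\nabla d|^2+F(d)\big)-(\nabla d)^Th,
\]
the system reads
\begin{equation}\label{sys}
v_t+\nu Sv=\mathbb{P}\big(\lambda(\nabla d)^Th-v\cdot\nabla v\big),
\qquad d_t=-\gamma h-w,
\end{equation}
where $\mathbb{P}$ is the orthogonal projection onto $H$. Put
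\[
\cE=\frac12\|v\|^2+\lambda E(d),\qquad
A=\nu\|\nabla v\|^2+\lambda\gamma\|h\|^2 .
\]
The next lemma contains the energy law of \cite{LL} and justifies our
differentiations in time.

\begin{lemma}\label{reg}
For a solution satisfying \eqref{class}, the functions $w,d_t,h$ belong to
$L^2(0,T;H^1_0)$. The functions $\cE$ and $A$ are absolutely continuous on
$[0,T]$, and almost everywhere
\begin{align}
\cE'&=-A,\label{law}\\
\tfrac12A'&=\nu(v_t,Sv)
 +\lambda\gamma\big[(\nabla d_t,\nabla h)+(f'(d)d_t,h)\big].\label{dA}
\end{align}
\end{lemma}

\begin{proof}
We have $\|w\|_{H^1}\le C\|v\|_{H^2}\|d\|_{H^2}$ and $v|_\Gamma=0$, so
$w\in L^2(0,T;H^1_0)$. Let $\tilde d\in X\cap H^2$ solve
$\Delta\tilde d=f(d_0)$. Then $u=d-\tilde d$ vanishes on $\Gamma$ and
\[
u_t-\gamma\Delta u=G:=-w-\gamma\big(f(d)-f(d_0)\big)\in L^2(0,T;H^1_0).
\]
Expansion in the $\phi_k$ gives the usual linear estimate
$\int_0^T\|\nabla u_t\|^2\le\int_0^T\|\nabla G\|^2+\gamma\|\Delta u(0)\|^2$.
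Hence $d_t$ and $\gamma h=-d_t-w$ lie in $L^2(0,T;H^1_0)$. It follows that
$h_t=-\Delta d_t+f'(d)d_t\in L^2(0,T;H^{-1})$ and, by \eqref{sys}, that
$v_t\in L^2(0,T;H)$. The chain rule for squared Hilbert norms
\cite[Ch.~III, Lemma 1.2]{Te} now gives the absolute continuity of $A$ and
\eqref{dA}. Finally, $d$ is absolutely continuous with values in $X$, and
\[
\cE'=(v_t,v)+\lambda(h,d_t)
=-\nu\|\nabla v\|^2+\lambda(h,w)-\lambda(h,\gamma h+w)=-A.\qedhere
\]
\end{proof}

We quote two classical facts about analytic functions.
\begin{itemize}
\item \emph{\L ojasiewicz's inequality} \cite{Lo}. If $g$ is real analytic
near $\xi_0\in\mathbb{R}^N$, there are $\theta\in(0,\frac12]$ and $C$ such
that $|g(\xi)-g(\xi_0)|^{1-\theta}\le C|\nabla g(\xi)|$ near $\xi_0$.
\item \emph{The analytic implicit function theorem}
\cite[Section 4.5]{BT}. Let $\Phi(\xi,u)$ be an analytic map between
Banach spaces. If $\Phi(\xi_0,u_0)=0$ and $\partial_u\Phi(\xi_0,u_0)$ is
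an isomorphism, then the zeros of $\Phi$ near $(\xi_0,u_0)$ form the graph
of an analytic map $\xi\mapsto u$.
\end{itemize}

\begin{lemma}[Gradient inequality near an energy level]\label{LS}
For every $\ell\in\mathbb{R}$ there are $\theta\in(0,\frac12)$ and
$\delta>0$ such that
\[
|E(d)-\ell|^{1-\theta}\le\|h(d)\|_{H^{-1}}
\qquad\text{for all }d\in X\text{ with }|E(d)-\ell|<\delta .
\]
\end{lemma}

\begin{proof}
Choose $N\ge1$ with $\mu_{N+1}\ge2\kappa$. Let $\Pi$ be the $L^2$
projection onto $\operatorname{span}(\phi_1,\dots,\phi_N)$, which we
identify with $\mathbb{R}^N$. For $\xi\in\mathbb{R}^N$ define
\[
J_\xi(d)=E(d)+\frac\kappa2\|\Pi d-\xi\|^2,\qquad g(\xi)=\min_X J_\xi .
\]
By \eqref{semi}, for $d\in X$ and $u\in H^1_0$,
\begin{equation}\label{convex}
J_\xi''(d)[u,u]\ge\|\nabla u\|^2-\kappa\|u-\Pi u\|^2
\ge\tfrac12\|\nabla u\|^2 .
\end{equation}
Thus $J_\xi$ has exactly one critical point $m(\xi)$, its minimizer, and
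$J_\xi''(d):H^1_0\to H^{-1}$ is an isomorphism by the Lax--Milgram lemma.
The equation $J_\xi'(m)=0$ is polynomial in $(\xi,m)$. So $m$ and $g$ are
analytic on $\mathbb{R}^N$, and $\nabla g(\xi)=\kappa(\xi-\Pi m(\xi))$.

Given $d\in X$, put $\xi=\Pi d$, $u=m(\xi)-d$ and $r=\|h(d)\|_{H^{-1}}$.
Then $J_\xi(d)=E(d)$ and $J_\xi'(d)=h(d)$, so \eqref{convex} yields
\[
E(d)\ge g(\xi)=J_\xi(d+u)\ge E(d)-r\|\nabla u\|+\tfrac14\|\nabla u\|^2
\ge E(d)-r^2 .
\]
In particular $\|\nabla u\|\le4r$. Since $\nabla g(\xi)=-\kappa\Pi u$, we
obtain
\begin{equation}\label{compare}
|E(d)-g(\xi)|\le r^2,\qquad |\nabla g(\xi)|\le Cr .
\end{equation}

The set $\{E\le\ell+1\}$ is bounded in $L^2$, so $\Pi$ maps it into a
closed ball $D$. Cover the compact set $D\cap\{g=\ell\}$ by finitely many
open sets on which \L ojasiewicz's inequality holds. On the rest of $D$ we
have $|g-\ell|\ge\rho$ for some $\rho\in(0,1)$. Taking the smallest
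exponent, we find $\theta_0\in(0,\frac12]$ with
\begin{equation}\label{fin}
|g-\ell|^{1-\theta_0}\le C|\nabla g|
\qquad\text{on }D\cap\{|g-\ell|<\rho\}.
\end{equation}
Suppose that $s=|E(d)-\ell|<\rho/2$. If $s\le2r^2$, then
$s^{1-\theta_0}\le s^{1/2}\le\sqrt2\,r$. Otherwise \eqref{compare} gives
$s/2\le|g(\xi)-\ell|<\rho$, and \eqref{fin} applies. In both cases
$s^{1-\theta_0}\le Cr$. Now take $\theta=\theta_0/2$ and
$\delta\le\rho/2$ with $C\delta^{\theta}\le1$.
\end{proof}

Since $E$ is continuous on $X$, the choice $\ell=E(\psi)$ proves
\eqref{local}. Hence every critical point has a \L ojasiewicz--Simon
exponent.

\section{Convergence in Two Dimensions}

Throughout this section, $(v,d)$ is a global solution satisfying
\eqref{class}. The computation in the next lemma is of the type introduced
in \cite{LL}. The transport term is integrated by parts as in \cite{GW}.

\begin{lemma}\label{Lyap}
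There is $K>0$ such that $\cL=K\cE+A/(1+A)$ satisfies
\begin{equation}\label{dL}
\cL'\le-A\qquad\text{for almost every }t>0 .
\end{equation}
The constant $K$ depends only on $\Omega$, the coefficients and an upper
bound for $\|v_0\|+\|d_0\|_{H^2}$.
\end{lemma}

\begin{proof}
By \eqref{law}, $d$ is bounded in $H^1\subset L^6$. Together with the
elliptic estimate for $d-d_0$, this gives
\begin{equation}\label{H2}
\|f(d)\|+\|f'(d)\|_{L^3}\le C,\qquad \|d\|_{H^2}\le C(1+A)^{1/2}.
\end{equation}
Put $B=\|Sv\|^2+\|\nabla h\|^2$ and insert \eqref{sys} into \eqref{dA}. By
\eqref{semi} and \eqref{H2}, the two terms containing $f'$ satisfy
\[
-(f'(d)h,h)\le\kappa\|h\|^2,\qquad
|(f'(d)w,h)|\le C\|w\|_{L^6}\|h\|\le C\|\nabla w\|\|\nabla h\| .
\]
Therefore
\[
A'+cB\le CA+CB^{1/2}
\big(\|v\cdot\nabla v\|+\|(\nabla d)^Th\|+\|\nabla w\|\big).
\]
By H\"older's inequality, \eqref{sob} and \eqref{H2}, the sum in
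parentheses is at most
\[
C\big(\|v\|_{L^6}+\|\nabla d\|_{L^6}\big)
 \big(\|\nabla v\|_{L^3}+\|h\|_{L^3}\big)
+C\|d\|_{H^2}\|v\|_{L^\infty}
\le C(1+A)^{1/2}(AB)^{1/4}.
\]
Young's inequality absorbs the factor $B^{3/4}$ and leaves
$A'\le C_0(1+A)^2A$. This says that $\big(A/(1+A)\big)'\le C_0A$. In view
of \eqref{law}, we may take $K=C_0+1$.
\end{proof}

\subsection{Convergence to Equilibrium}

The functions $\cE$ and $\cL$ are nonnegative and nonincreasing, so both
converge as $t\to\infty$. Hence $A/(1+A)$ converges too, and its limit is
zero because $\int_0^\infty A\,dt\le\cE(0)$. Thus $A(t)\to0$. Being
continuous, $A$ is bounded, and by \eqref{H2} the solution is bounded in
$H^1\times H^2$.

Write $\lim\cE(t)=\lambda\ell$. Since $\|v(t)\|\to0$, we have
$E(d(t))\to\ell$. By Lemma~\ref{LS}, there are $\theta\in(0,\frac12)$ and
$t_0$ such that
\begin{equation}\label{orbit}
|E(d(t))-\ell|^{1-\theta}\le CA(t)^{1/2},\qquad t\ge t_0 .
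\end{equation}
Consider
\[
y=\cL-K\lambda\ell=K(\cE-\lambda\ell)+\frac{A}{1+A}.
\]
This function decreases to zero, both summands on the right are
nonnegative, and $y\le C(A+|E(d)-\ell|)$. As $A$ is bounded and
$1-\theta\ge\frac12$, we deduce from \eqref{dL} and \eqref{orbit} that
\begin{equation}\label{three}
y'\le-A,\qquad c\,y^{1-\theta}\le A^{1/2}\le Cy^{1/2},\qquad t\ge t_0 .
\end{equation}
Where $y>0$, it follows that
$-(y^\theta)'\ge\theta y^{\theta-1}A\ge cA^{1/2}$. If $y$ reaches zero,
then $y$ and $A$ vanish from that time on. In either case,
\begin{equation}\label{length}
A(t)^{1/2}+\int_t^\infty A^{1/2}\,d\tau\le Cy(t)^\theta,\qquad t\ge t_0 .
\end{equation}

Let $s\ge t\ge t_0$. The difference $d(t)-d(s)$ vanishes on $\Gamma$, and
$\Delta d=f(d)-h$. Since $d$ is bounded in $H^2\subset L^\infty$, the
elliptic estimate gives
\[
\|d(t)-d(s)\|_{H^2}\le C\big(\|h(t)\|+\|h(s)\|+\|d(t)-d(s)\|\big).
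\]
Moreover
$\|d_t\|\le\gamma\|h\|+\|v\|_{L^6}\|\nabla d\|_{L^3}\le CA^{1/2}$. Using
\eqref{length} and $y(s)\le y(t)$, we conclude that
\begin{equation}\label{cauchy}
\|v(t)\|_{H^1}+\|d(t)-d(s)\|_{H^2}\le Cy(t)^\theta,
\qquad s\ge t\ge t_0 .
\end{equation}
So $v(t)\to0$ in $H^1$, and $d(t)$ is Cauchy in $H^2$. Its limit
$d_\infty\in X\cap H^2$ satisfies $h(d_\infty)=\lim h(d(t))=0$, which is
\eqref{stat}. Also $E(d_\infty)=\ell$.

\subsection{Convergence Rate}

Now let $\theta$ be any \L ojasiewicz--Simon exponent at $d_\infty$. Since
$d(t)\to d_\infty$ in $H^1$, inequality \eqref{local} shows that
\eqref{orbit} holds with this $\theta$ and a new $t_0$. So do its
consequences \eqref{three} and \eqref{cauchy}. By \eqref{three},
$y'\le-cy^{2-2\theta}$. Thus $(y^{2\theta-1})'\ge c$ as long as $y>0$, and
\[
y(t)\le C(1+t)^{-\frac1{1-2\theta}},\qquad t\ge t_0 .
\]
For $t\ge t_0$, we obtain \eqref{rate} by letting $s\to\infty$ in
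\eqref{cauchy}, and \eqref{fast} from $A\le Cy$. Both estimates extend to
$[0,t_0]$ with a larger constant, because the solution is bounded in
$H^1\times H^2$. By Proposition~\ref{exist}, this proves
Theorem~\ref{T2}.\qed

\section{The Three Dimensional Case}

Apart from Proposition~\ref{exist}, the dimension entered Sections 2 and 3
only through \eqref{sob}, which holds for $n=3$. The argument therefore
applies without change to every global solution satisfying \eqref{class}.
In cases (a) and (b), Proposition~\ref{exist} provides such a solution.
This proves Theorem~\ref{T3}.\qed

\section{Further Remarks}

\noindent(1) \textbf{Data near a minimizer.}
Lemma~\ref{Lyap} also gives the a priori bound behind global existence in
case (b). Its proof is valid on any interval $[0,T]$ on which
\eqref{class} holds, with one constant $K$ for all $\sigma\le1$. Since
$\cE(t)\ge\lambda E(d^*)$, the inequality $\cL(t)\le\cL(0)$ implies
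\[
\frac{A(t)}{1+A(t)}\le A(0)+K\big(\cE(0)-\lambda E(d^*)\big).
\]
Because $h(d^*)=0$, the right side is at most $\frac12$ when $\sigma$ is
small. Then $A\le1$ on $[0,T]$, whatever the value of $T$.

\medskip
\noindent(2) \textbf{Exponential convergence.}
Suppose that $|E(d)-E(d_\infty)|^{1/2}\le C\|h(d)\|_{H^{-1}}$ for $d\in X$
near $d_\infty$. Then \eqref{three} and \eqref{cauchy} hold with
$\theta=\frac12$. Hence $y'\le-cy$ for large $t$, and the convergence in
$H^1\times H^2$ is exponential.

\end{document}
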